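# A short proof of the continuum limit of the one-dimensional Peierls–Nabarro model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patrizi and Sangsawang proved that solutions of the rescaled Peierls–Nabarro equation converge to the solution of $u_t=c_0|u_x|\,Iu$, the integrated form of the one-dimensional Groma–Balogh equations. We give a short proof that uses a single explicit barrier, a smoothed staircase of a moving parabola. The proof needs no relation between the two small parameters, and it applies to all bounded uniformly continuous initial data.

## 1. Introduction

Write $D_yf(x)=f(x+y)+f(x-y)-2f(x)$, and let
$$
If(x)=\frac1\pi\int_0^\infty \frac{D_yf(x)}{y^2}\,dy=-(-\Delta)^{1/2}f(x).
$$
Throughout, $W\in C^{2,\beta}(\mathbb R)$, with $0<\beta<1$, is $1$-periodic and satisfies
$$
W=0\text{ on }\mathbb Z,\qquad W>0\text{ on }\mathbb R\setminus\mathbb Z,\qquad \alpha:=W''(0)>0 .
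$$
The layer $\phi$ and the mobility $c_0$ are defined by
$$
I\phi=W'(\phi),\quad \phi'>0,\quad \phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1,\qquad c_0=\Big(\int_{\mathbb R}\phi'^2\Big)^{-1}.
$$
For $\varepsilon,\delta\in(0,1)$, let $u^{\varepsilon,\delta}$ be the viscosity solution of
$$
\delta u_t=Iu-\frac1\delta W'\Big(\frac u\varepsilon\Big)\quad\text{in }(0,\infty)\times\mathbb R,\qquad u(0,\cdot)=u_0. \tag{1}
$$
Let $\bar u$ be the viscosity solution of
$$
u_t=c_0|u_x|\,Iu\quad\text{in }(0,\infty)\times\mathbb R,\qquad u(0,\cdot)=u_0. \tag{2}
$$

**Theorem.** *Let $u_0$ be bounded and uniformly continuous. Then $u^{\varepsilon,\delta}\to\bar u$ locally uniformly on $[0,\infty)\times\mathbb R$ as $(\varepsilon,\delta)\to(0,0)$, with no restriction on the relative size of $\varepsilon$ and $\delta$.*

### Previous results

Patrizi and Sangsawang proved this convergence for monotone data in [11]. In [12, Theorem 1.1] they proved it for $u_0\in C^{1,1}(\mathbb R)$ with limits at $\pm\infty$, under a condition $\delta A_\varepsilon\to0$. The number $A_\varepsilon$ depends on how fast $u_0$ approaches its limits. To my knowledge, this is the best previous result and the only previous proof of the joint limit for non-monotone data.

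The iterated limit, first $\delta\to0$ and then $\varepsilon\to0$, is treated for well-prepared data by van Meurs and Patrizi [8] together with van Meurs, Peletier and Požár [9]. Monneau and Patrizi [10] studied $\varepsilon\to0$ with $\delta$ fixed, and then the low-density limit of the effective equation.

### What is new

The theorem contains [12, Theorem 1.1]. It removes the condition on $\delta$, the smoothness of $u_0$ and the limits at infinity. The main contribution is the proof, which rests on three simplifications.

1. **Layers that do not overlap.** We modify $\phi$ so that it is exactly constant outside a core, and slightly above the wells of $W$ there. In a sum of such layers, the nonlinearity sees only one layer at a time. We need neither an exact corrector nor asymptotic expansions of the tails.
2. **One barrier.** We place these layers on the level sets of a parabola. Their interaction is bounded by an elementary inequality for square roots. The same barrier handles nonzero gradients, zero gradients (collisions) and the initial condition.
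3. **No discretization of the far field.** We use the barrier only near a first contact point, and pass to the limit in the rest of $Iu^{\varepsilon,\delta}$ by Fatou's lemma. The dislocations in $u_0$ are never counted, which is why $A_\varepsilon$ disappears.

In particular, the approximation theory for general functions in [12, §4], the control at spatial infinity in [12, §8] and the matching estimates in [12, §9] are not needed. No result proved in [8–12] is used.

Several ideas are borrowed. The framework is that of half-relaxed limits and perturbed test functions [2]. The ansatz "layer plus corrector" comes from González and Monneau [6]. Staircases of test functions appear in [5, 7, 9]. Two stacks of layers approaching each other across a flat region are used in [12, §5]. Cutting off a layer is standard for the local Allen–Cahn equation, where the tails are exponentially small.

### Standard facts

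For $r>0$, write $I=I_{<r}+I_{>r}$ by splitting the integral at $y=r$. Then
$$|I_{>r}f|\le \frac{4\|f\|_\infty}{\pi r}.$$
We take from the literature only the existence of $\phi$ and the basic viscosity theory of (1) and (2).

**(A)** The layer $\phi$ exists, is unique, and is of class $C^2$ with $\phi'$ and $\phi''$ bounded [4, Theorem 1.2 and Lemma 2.3].

**(B)** For bounded uniformly continuous $u_0$, each of (1) and (2) has a unique bounded continuous viscosity solution. Each also has a comparison principle: a bounded upper semicontinuous subsolution that is at most $u_0$ at $t=0$ lies below any bounded lower semicontinuous supersolution that is at least $u_0$ at $t=0$. For (1), see [6, §2]. For (2), see [7] and [3, Theorems 3.3 and 3.7].

Constants in $\varepsilon\mathbb Z$ solve the equation in (1). Hence
$$|u^{\varepsilon,\delta}|\le M:=\|u_0\|_\infty+1.$$

**(C)** Let $u$ solve (1), let $U\in C^2(\mathbb R^2)$, and let $0\le t_1<t$. Suppose that $u\le U$ on $[t_1,t]\times[x-2r,x+2r]$, with equality at $(t,x)$. Then
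$$
R_r[U]:=\delta U_t-I_{<r}U+\frac1\delta W'\Big(\frac U\varepsilon\Big)\ \le\ I_{>r}u\qquad\text{at }(t,x).
$$
This is the usual split form of the definition of a subsolution [1]. To see that contact from the past suffices, apply that definition at a maximum point of
$$(u-U)(s,y)-\theta\big(|s-t|^2+|y-x|^2\big)-\frac{\kappa}{t-s},\qquad s<t,$$
and let $\kappa\downarrow0$, then $\theta\downarrow0$.

Below, $H=\mathbf 1_{[0,\infty)}$. Constants $C$, and those in $O(\cdot)$, do not depend on $\varepsilon$, on $\delta$ or on the point considered.

## 2. A layer that is constant outside its core

Let $L\psi=W''(\phi)\psi-I\psi$. Let $C_0(\mathbb R)$ be the space of continuous functions that vanish at infinity.

**Lemma 1.**

(a) *We have $\phi'(z)\le C/(1+z^2)$, and hence $|\phi(z)-H(z)|\le C/|z|$.*

(b) *Every $f\in C_0(\mathbb R)$ with $\int f\phi'=0$ is a uniform limit of functions $L\psi$ with $\psi\in C_c^\infty(\mathbb R)$.*

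*Proof.* The operator $L$ maps the Schwartz class continuously into $C_0(\mathbb R)$. Call a finite signed measure $\mu$ *null* if $\int L\psi\,d\mu=0$ for all $\psi\in C_c^\infty$, and hence for all Schwartz functions $\psi$. The measure $\phi'\,dz$ is null, because integration by parts and the symmetry of $I$ give
$$\int\phi' L\psi=\int\big(I\phi-W'(\phi)\big)\psi'=0 .$$

For $\lambda>0$, consider the kernel
$$
G_\lambda(z)=\int_0^\infty \frac{t\,e^{-\lambda t}}{\pi(t^2+z^2)}\,dt .
$$
It is even, positive, integrable and at most $1/(\pi\lambda^2z^2)$. Its Fourier transform is $1/(\lambda+|\xi|)$. Since $I$ has symbol $-|\xi|$, taking Fourier transforms shows that every null measure satisfies
$$
\mu=G_\lambda*\big[(\lambda-W''(\phi))\,\mu\big]. \tag{3}
$$
In particular, $\mu$ is an $L^1$ function.

(a) Take $\mu=\phi'$ and $\lambda=\alpha/2$. The bracket in (3) is bounded, and it is negative outside some interval $[-A,A]$. Thus
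$$\phi'\le C\,G_\lambda*\mathbf 1_{[-A,A]}\le \frac C{1+z^2}.$$

(b) We use the Perron–Frobenius argument. Take $\lambda>\max W''$, so that $V=\lambda-W''(\phi)$ is positive. If a null $\mu$ took both signs, (3) would give $|\mu|<G_\lambda*(V|\mu|)$ almost everywhere. Multiplying by $V\phi'$, integrating, and using (3) for $\phi'$, we would obtain
$$
\int V\phi'|\mu|<\int V|\mu|\;G_\lambda*(V\phi')=\int V|\mu|\phi',
$$
which is absurd. So every null measure has one sign.

If $\mu$ is null, then $\mu-(\int\mu)\phi'$ is null and has integral zero, so it vanishes. Every null measure is therefore a multiple of $\phi'$ and annihilates $f$. The Hahn–Banach and Riesz representation theorems now give (b). ∎

The next lemma says that a layer moving with speed $v$ is a supersolution under any stress $\sigma<v/c_0$, even after its tails are flattened.

**Lemma 2.** *Let $v,\sigma\in\mathbb R$ satisfy $v>c_0\sigma$. For all small $\delta$ there is $q\in C^2(\mathbb R)$, with $|q|\le2$, such that*
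$$
q(z)=H(z)+\sqrt\delta\qquad\text{for }|z|\ge\delta^{-3/4}, \tag{4}
$$
$$
E[q]:=vq'+\frac{W'(q)-Iq}{\delta}\ \ge\ \sigma\qquad\text{on }\mathbb R. \tag{5}
$$

*Proof.* **Correction.** Put $\sigma_1=v/c_0$ and $\theta=(\sigma_1-\sigma)/3>0$. The function
$$f=\sigma_1\big(1-W''(\phi)/\alpha\big)-v\phi'$$
belongs to $C_0(\mathbb R)$. Since $\int W''(\phi)\phi'=W'(1)-W'(0)=0$, we have
$$\int f\phi'=\sigma_1-v/c_0=0.$$
By Lemma 1(b), there is $\psi_0\in C_c^\infty$ with $|L\psi_0-f|\le\theta$. Then $\psi=\psi_0+\sigma_1/\alpha$ satisfies $v\phi'+L\psi\ge\sigma+2\theta$.

Set $q_0=\phi+\delta\psi$. Since $I\phi=W'(\phi)$ and $W''$ is uniformly continuous, $E[q_0]\to v\phi'+L\psi$ uniformly as $\delta\to0$. So $E[q_0]\ge\sigma+\theta$ for small $\delta$.

**Flattening.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Define
$$
q=q_0+g,\qquad g(z)=\chi(\delta^{3/4}z)\,\big(H(z)+\sqrt\delta-q_0(z)\big).
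$$
Then (4) holds, and $|q|\le2$ for small $\delta$. On $\{|z|\ge\frac12\delta^{-3/4}\}$ the function $\psi$ is constant for small $\delta$. There Lemma 1(a) gives
$$|q_0-H|\le C\delta^{3/4}\le\sqrt\delta,\qquad |q_0'|\le C\delta^{3/2}.$$
It follows that, on all of $\mathbb R$,
$$
0\le g\le2\sqrt\delta,\qquad |g'|\le C\delta^{5/4},\qquad |g''|\le C .
$$
Hence $|D_yg|\le C\min\{y^2,\ \delta^{5/4}y,\ \delta^{1/2}\}$. Splitting the integral at $y=\delta^2$ and $y=1/\delta$ gives
$$
|Ig|\le C\big(\delta^2+\delta^{5/4}|\log\delta|+\delta^{3/2}\big)=o(\delta).
$$
Where $g\neq0$, the values $q_0\le q$ both lie within $\sqrt\delta$ of the integer $H(z)$, and $W'$ is increasing on that range. So $W'(q)\ge W'(q_0)$ everywhere. Therefore, for small $\delta$,
$$E[q]\ge E[q_0]+vg'-\delta^{-1}Ig\ge\sigma+\theta-o(1)\ge\sigma.\qquad ∎$$

## 3. The barrier

**Proposition 3.** *Fix $a\ge1$, $r>0$, $\rho_0\ge0$ and $v>c_0\sigma$. Let*
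$$
\rho(t)=\rho_0-vt,\qquad \eta(t,x)=a\min\big\{(|x|-\rho(t))_+^2,\ 1\big\}. \tag{6}
$$
*Whenever $\max\{\varepsilon,\delta\}$ is small enough, there is $U\in C^2(\mathbb R^2)$ such that, at every $(t,x)$ with $\rho(t)\ge0$,*
$$
|U-\eta|\le4\varepsilon\qquad\text{and}\qquad R_r[U]\ge\sigma-4a\sqrt r .
$$

*Proof.* Let
$$s_k=\sqrt{k\varepsilon/a}\quad(k\ge0),\qquad N=\lfloor a/\varepsilon\rfloor,\qquad J=\{\pm1,\dots,\pm N\}.$$
For $j\in J$, put $b_j=\operatorname{sgn}j$ and $x_j(t)=b_j(\rho(t)+s_{|j|})$. With $q$ from Lemma 2, define
$$
U=\varepsilon\sqrt\delta+\sum_{j\in J}U_j,\qquad U_j(t,x)=\varepsilon\, q\Big(\frac{b_j(x-x_j(t))}{\varepsilon\delta}\Big)-\varepsilon\sqrt\delta .
$$

Fix $t$ with $\rho(t)\ge0$. The points $x_j$ are the jumps of the staircase of $\eta$:
$$\sum_{j\in J}\varepsilon H\big(b_j(x-x_j)\big)=\varepsilon\lfloor\eta/\varepsilon\rfloor .$$
Set $h=\varepsilon/(2a)$ and $w=\varepsilon\delta^{1/4}$. For $1\le k\le N$ we have $s_k\le1$, and so $s_k-s_{k-1}=(\varepsilon/a)/(s_k+s_{k-1})\ge h$. Together with (4), this gives, for $i,j\in J$,
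$$
|x_j-x_i|\ge h|j-i|,\qquad U_j=\varepsilon H\big(b_j(x-x_j)\big)\ \text{ when }|x-x_j|\ge w. \tag{7}
$$
Since $w/h=2a\delta^{1/4}$, we may assume that $6w\le h$ and $w<r$. The cores $[x_j-w,x_j+w]$ are then disjoint. Hence
$$|U-\eta|\le\varepsilon\|q-H\|_\infty+\varepsilon\le4\varepsilon.$$
It remains to estimate $R_r[U]$ at a point $x$.

**Case 1: $|x-x_j|>2w$ for all $j$.** Here $U_t=0$, $U/\varepsilon\in\mathbb Z+\sqrt\delta$, and $D_yU=0$ for $y\le w$.

The function $a(|x|-\rho)_+^2$ has a $2a$-Lipschitz derivative, so its second differences are at most $2ay^2$. Taking the minimum with a constant preserves this bound. Thus $D_y\eta\le2ay^2$, and $D_yU\le2ay^2+16\varepsilon$. It follows that
$$
R_r[U]\ \ge\ \frac{W'(\sqrt\delta)}{\delta}-\frac1\pi\int_w^r\frac{2ay^2+16\varepsilon}{y^2}\,dy\ \ge\ \frac\alpha2\,\delta^{-1/2}-ar-6\,\delta^{-1/4}.
$$
This exceeds $\sigma$ for small $\delta$.

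**Case 2: $|x-x_i|\le2w$ for some $i$.** As $U$ is even in $x$, we may take $i\ge1$. Near $(t,x)$, each $U_j$ with $j\ne i$ is constant, equal to $0$ or $\varepsilon$. The periodicity of $W$ and the scaling of $I$ give
$$
R_r[U]=E[q]\Big(\frac{x-x_i}{\varepsilon\delta}\Big)+I_{>r}U_i-\sum_{j\ne i}I_{<r}U_j .
$$
By (5) and the bound $|U_i|\le3\varepsilon$,
$$
R_r[U]\ \ge\ \sigma-\frac{C\varepsilon}{r}-\sum_{j\ne i}I_{<r}U_j . \tag{8}
$$

For $j\ne i$, compare the function $y\mapsto U_j(t,x+y)$ with the step $y\mapsto\varepsilon H(b_j(x_i+y-x_j))$. By (7), they differ only where $|y-(x_j-x_i)|\le3w$. On that interval they differ by $O(\varepsilon)$, and $|y|\ge h|j-i|/2$. So their images under $I_{<r}$ at $y=0$ differ by at most
$$\frac{C\varepsilon w}{h^2(j-i)^2}\le\frac{C\delta^{1/4}}{(j-i)^2}.$$
For the step, the value of $I_{<r}$ at $y=0$ is exactly
$$
\pm\frac\varepsilon\pi\,K(|x_j-x_i|),\qquad K(d)=\Big(\frac1d-\frac1r\Big)_+ ,
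$$
with the minus sign if $1\le j<i$ and the plus sign otherwise.

Let $T_k$ be the sum of the signed terms $\pm K(|x_j-x_i|)$ over $j\in\{i-k,i+k\}\cap J$. By (7), $T_k=0$ for $k>r/h$. Therefore
$$
\sum_{j\ne i}I_{<r}U_j=\frac\varepsilon\pi\sum_{1\le k\le r/h}T_k+O(\delta^{1/4}). \tag{9}
$$

We claim that $T_k\le4/s_k$. We use the identity $s_{m+k}^2-s_m^2=s_k^2$ and the inequality $s_{m+k}\le s_m+s_k$. If $i+k>N$, a nonnegative term is absent from $T_k$, so the bounds below still hold.

* If $k<i$, the two terms have opposite signs. Since $s_{i+k}-s_i\le s_i-s_{i-k}$,
$$
T_k\le\frac1{s_{i+k}-s_i}-\frac1{s_i-s_{i-k}}=\frac{s_{i+k}-s_{i-k}}{s_k^2}\le\frac{s_{2k}}{s_k^2}=\frac{\sqrt2}{s_k}.
$$
* If $k\ge i$, then either $i-k\notin J$, or $x_i-x_{i-k}\ge s_i+s_{k-i}\ge s_k$. In both cases
$$
T_k\le\frac{s_{i+k}+s_i}{s_k^2}+\frac1{s_k}\le\frac{\sqrt2+2}{s_k}.
$$

This proves the claim. Since $\sum_{1\le k\le X}k^{-1/2}\le2\sqrt X$,
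$$
\frac\varepsilon\pi\sum_{1\le k\le r/h}T_k\ \le\ \frac8\pi\sqrt{\frac{a\varepsilon r}{h}}\ =\ \frac{8\sqrt2}{\pi}\,a\sqrt r .
$$
As $8\sqrt2/\pi<4$, (8) and (9) give $R_r[U]\ge\sigma-4a\sqrt r$ for small $\varepsilon$ and $\delta$. ∎

Adding a constant $\gamma\in\varepsilon\mathbb Z$ to $U$ does not change $R_r[U]$. Combining Proposition 3 with (C) therefore gives the only consequence we need.

> **Contact inequality.** Let $\gamma\in\varepsilon\mathbb Z$. If a solution $u$ of the equation in (1) touches $U+\gamma$ from below, as in (C), at a point $(t,x)$ with $\rho(t)\ge0$, then
> $$I_{>r}u(t,x)\ \ge\ \sigma-4a\sqrt r. \tag{10}$$

## 4. Proof of the theorem

Take any sequence $(\varepsilon_n,\delta_n)\to(0,0)$, and write $u_n=u^{\varepsilon_n,\delta_n}$. On $[0,\infty)\times\mathbb R$, define
$$
u^+(P)=\limsup_{n\to\infty,\ P'\to P}u_n(P'),\qquad u^-(P)=\liminf_{n\to\infty,\ P'\to P}u_n(P').
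$$
These functions are bounded by $M$. The first is upper semicontinuous and the second is lower semicontinuous. We use freely that both equations are invariant under translations and under $x\mapsto-x$.

### Step 1: $u^+(0,\cdot)\le u_0$

By translation, it suffices to consider $x=0$. Given $\theta>0$, choose $\rho_0\in(0,1)$ such that $u_0\le u_0(0)+\theta$ on $[-2\rho_0,2\rho_0]$. Let $U_n$ be the barriers of Proposition 3 for
$$
a=\frac{2M+1}{\rho_0^2},\qquad r=1,\qquad \sigma=4a+2M,\qquad v=2c_0\sigma .
$$
We work on the time interval $[0,\rho_0/v]$, where $0\le\rho(t)\le\rho_0$. Choose $\gamma_n\in\varepsilon_n\mathbb Z$ with $\gamma_n\to u_0(0)+2\theta$.

We have $\eta\ge0$ everywhere, and $\eta\ge2M+1$ for $|x|\ge2\rho_0$. So, for large $n$, the inequality $u_n<U_n+\gamma_n$ holds whenever $|x|\ge2\rho_0$ or $t=0$. If it failed somewhere in $[0,\rho_0/v]\times\mathbb R$, there would be a first contact point, at a positive time. There (10) would give
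$$2M\le I_{>1}u_n\le 4M/\pi,$$
which is false. So the inequality holds throughout. Letting $n\to\infty$ gives
$$u^+(0,0)\le\eta(0,0)+u_0(0)+2\theta=u_0(0)+2\theta.$$
Now let $\theta\downarrow0$.

### Step 2: $u^+$ is a subsolution of (2)

Let $\zeta\ge u^+$ be a bounded $C^2$ function, with equality at a point $P_0=(t_0,x_0)$, $t_0>0$. Write
$$b=\zeta_t(P_0),\qquad p=\zeta_x(P_0),\qquad \ell=I\zeta(P_0).$$
By reflection, we may assume that $p\ge0$. Suppose, for a contradiction, that $b>c_0p\,\ell$. Then we can choose $v$ and $\sigma$ with
$$
b>pv,\qquad v>c_0\sigma>c_0\ell,\qquad\text{and } v>0\text{ if }p=0 .
$$

**Replacing $\zeta$ by a moving parabola.** By Taylor's formula, there is $A>0$ such that, for small $(t,y)$,
$$
\zeta(t_0+t,x_0+y)-\zeta(P_0)\le bt+py+A(t^2+y^2).
$$
Fix $a>\max\{A,p,1\}$, and let $\eta$ be given by (6) with $\rho_0=p$. Translate the solutions and $\zeta$ so that $t_0=0$ and $x_0=p+p/(2a)$. Let
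$$Q=[-\tau,0]\times[x_0-\tau,x_0+\tau].$$
For small $\tau>0$, the box $Q$ lies in the interior of the domain of the solutions, and $\rho(t)=p-vt\ge0$ on $Q$. Moreover, on $Q$,
$$
\eta(t,x_0+y)=\begin{cases}a\big(\frac p{2a}+y+vt\big)^2&\text{if }p>0,\\[2pt] a\,(|y|+vt)_+^2&\text{if }p=0.\end{cases}
$$
Expand the square in the first case, and use the convexity of $s\mapsto s_+^2$ in the second. In both cases,
$$\eta(t,x_0+y)-\eta(P_0)\ge pvt+py+ay^2-2a|vty|.$$
Put $\gamma=\zeta(P_0)-\eta(P_0)$. Since $t\le0$ on $Q$,
$$
(\eta+\gamma-\zeta)(t,x_0+y)\ \ge\ (a-A)y^2+|t|\,\big(b-pv-A|t|-2a|vy|\big).
$$
After decreasing $\tau$, we obtain
$$
u^+<\eta+\gamma\ \text{ on }Q\setminus\{P_0\},\qquad u^+(P_0)=\eta(P_0)+\gamma. \tag{11}
$$

**The first contact.** Pass to a subsequence, and translate each $u_n$ in $(t,x)$ by a vector tending to zero, so that $u_n(P_0)\to u^+(P_0)$. It remains true that
$$
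\limsup_{n\to\infty} u_n(P_n)\le u^+(P)\qquad\text{whenever }P_n\to P. \tag{12}
$$

Fix $r\in(0,\tau/2)$, and let $U_n$ be the barriers of Proposition 3. Let $\gamma_n$ be the largest element of $\varepsilon_n\mathbb Z$ with $U_n(P_0)+\gamma_n\le u_n(P_0)$. Then $\gamma_n\to\gamma$.

The set $Q\cap\{u_n\ge U_n+\gamma_n\}$ is compact and contains $P_0$. Choose a point $P_n=(t_n,y_n)$ of this set with the smallest time coordinate. By (12), every limit point $P$ of $(P_n)$ satisfies $u^+(P)\ge\eta(P)+\gamma$. So (11) forces $P_n\to P_0$.

For large $n$ we thus have $t_n>-\tau$ and $[y_n-2r,y_n+2r]\subset[x_0-\tau,x_0+\tau]$. By continuity and the minimality of $t_n$,
$$u_n\le U_n+\gamma_n\ \text{ on }Q\cap\{t\le t_n\},\qquad\text{with equality at }P_n.$$
In particular, $u_n(P_n)\to\zeta(P_0)$, and (10) applies at $P_n$.

By (12) and $u^+\le\zeta$, we have $\limsup_n D_yu_n(P_n)\le D_y\zeta(P_0)$ for each $y$. Also $|D_yu_n|\le4M$. Hence (10) and Fatou's lemma give
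$$
\sigma-4a\sqrt r\ \le\ \limsup_{n\to\infty}I_{>r}u_n(P_n)\ \le\ I_{>r}\zeta(P_0).
$$
The numbers $a$ and $\sigma$ do not depend on $r$. Letting $r\downarrow0$ yields $\sigma\le\ell$, contrary to the choice of $\sigma$. Thus $b\le c_0|p|\ell$, and $u^+$ is a subsolution.

### Step 3: conclusion

The functions $-u_n$ solve (1) with datum $-u_0$ and potential $s\mapsto W(-s)$. This potential satisfies the same hypotheses. Its layer is $1-\phi(-z)$, so its mobility is again $c_0$. Steps 1 and 2 therefore show that $-u^-$ is a subsolution of (2) with datum $-u_0$. Equivalently, $u^-$ is a supersolution with $u^-(0,\cdot)\ge u_0$.

The comparison principle gives $u^+\le\bar u\le u^-$. Since $u^-\le u^+$ by definition, the three functions coincide. This is equivalent to the locally uniform convergence of $u_n$ to $\bar u$ on $[0,\infty)\times\mathbb R$. The sequence $(\varepsilon_n,\delta_n)$ was arbitrary, so the theorem follows. ∎

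**Remark.** The initial values of $u_n$ entered only through the bound $M$ and in Step 1. The same proof therefore applies if (1) starts from bounded uniformly continuous data $u_0^{\varepsilon,\delta}$ that are uniformly bounded and converge locally uniformly to $u_0$.

## References

1. G. Barles and C. Imbert, *Second-order elliptic integro-differential equations: viscosity solutions' theory revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 567–585.
2. G. Barles and B. Perthame, *Discontinuous solutions of deterministic optimal stopping time problems*, RAIRO Modél. Math. Anal. Numér. 21 (1987), 557–579; L. C. Evans, *The perturbed test function method for viscosity solutions of nonlinear PDE*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359–375.
3. P. Biler, G. Karch and R. Monneau, *Nonlinear diffusion of dislocation density and self-similar solutions*, Comm. Math. Phys. 294 (2010), 145–168. Theorem numbers refer to arXiv:0812.4979.
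4. X. Cabré and J. Solà-Morales, *Layer solutions in a half-space for boundary reactions*, Comm. Pure Appl. Math. 58 (2005), 1678–1732.
5. N. Forcadel, C. Imbert and R. Monneau, *Homogenization of some particle systems with two-body interactions and of the dislocation dynamics*, Discrete Contin. Dyn. Syst. 23 (2009), 785–826.
6. M. d. M. González and R. Monneau, *Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one*, Discrete Contin. Dyn. Syst. 32 (2012), 1255–1286.
7. C. Imbert, R. Monneau and E. Rouy, *Homogenization of first order equations with $u/\varepsilon$-periodic Hamiltonians. Part II: application to dislocations dynamics*, Comm. Partial Differential Equations 33 (2008), 479–516.
8. P. van Meurs and S. Patrizi, *Discrete dislocation dynamics with annihilation as the limit of the Peierls–Nabarro model in one dimension*, SIAM J. Math. Anal. 56 (2024); arXiv:2209.06709.
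9. P. van Meurs, M. A. Peletier and N. Požár, *Discrete-to-continuum convergence of charged particles in 1D with annihilation*, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2009.05180.
10. R. Monneau and S. Patrizi, *Homogenization of the Peierls–Nabarro model for dislocation dynamics*, J. Differential Equations 253 (2012), 2064–2105; *Derivation of Orowan's law from the Peierls–Nabarro model*, Comm. Partial Differential Equations 37 (2012), 1887–1911.
11. S. Patrizi and T. Sangsawang, *From the Peierls–Nabarro model to the equation of motion of the dislocation continuum*, Nonlinear Anal. 202 (2021), 112096.
12. S. Patrizi and T. Sangsawang, *Derivation of the 1-D Groma–Balogh equations from the Peierls–Nabarro model*, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2209.04532.
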